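\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{{\rm d}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bbs}{\overline{\boldsymbol{\sigma}}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\EE}{\mathscr{E}}

\title{\bf A short proof of the Gamma-convergence\\ of nonlocal energies for partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $n\geq2$ and $s\in(0,1/2)$. The fractional $2s$-perimeter of a measurable set $E\subset\R^n$ in an open set $\Omega$, introduced in \cite{CRS}, is
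$$P_{2s}(E,\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c\times\Omega^c)}\frac{\de x\de y}{|x-y|^{n+2s}}\,.$$
As $s\to1/2^-$, the quantity $(1-2s)P_{2s}$ approximates $\omega_{n-1}$ times the usual perimeter, $\omega_{n-1}$ being the volume of the unit ball of $\R^{n-1}$. Pointwise statements of this kind go back to \cite{BBM,Dav}. The corresponding $\Gamma$-convergence was proved in \cite{Pon} for functions, and in \cite{ADPM} for sets.
\vskip5pt

This article deals with the same limit for partitions. Given $m\geq 3$, a partition of $\R^n$ (or of $\Omega$) is a family $\mathfrak{E}=(E_1,\ldots,E_m)$ of measurable subsets, the chambers, such that almost every point lies in exactly one of them. It is a {\it Caccioppoli partition} of $\Omega$ when all chambers have finite perimeter in $\Omega$. We denote by $\mathscr{S}_m$ the set of symmetric $m\times m$ matrices with zero diagonal and positive off-diagonal entries. A matrix of surface tensions $\bs=(\sigma_{ij})\in\mathscr{S}_m$ defines the local energy
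$$\PP_1^{\bs}(\mathfrak{E},\Omega):=\sum_{i<j}\sigma_{ij}\,\Hn(\partial^*E_i\cap\partial^*E_j\cap\Omega)\,,$$
where $\partial^*$ is the reduced boundary and the value is $+\infty$ if $\mathfrak{E}$ is not a Caccioppoli partition of $\Omega$. It also defines the nonlocal energy
$$\PP_{2s}^{\bs}(\mathfrak{E},\Omega):=\sum_{i<j}\sigma_{ij}\iint_{(E_i\times E_j)\setminus(\Omega^c\times\Omega^c)}\frac{\de x\de y}{|x-y|^{n+2s}}\,.$$
The local energy is lower semicontinuous exactly when $\bs$ satisfies the triangle inequality \cite{AB,Whi}. Otherwise some interfaces become cheaper when they are wetted by thin layers of other phases. This leads to the {\sl relaxed coefficients}
\begin{equation}\label{defbar}
\overline\sigma_{ij}:=\min\Big\{\sum_{q=1}^{N}\sigma_{i_{q-1}i_q}: N\geq1\,,\;i_0,\ldots,i_N\in\{1,\ldots,m\}\,,\;i_0=i\,,\;i_N=j\Big\}\,.
\end{equation}
The matrix $\bbs=(\overline\sigma_{ij})\in\mathscr{S}_m$ lies below $\bs$ and satisfies the triangle inequality. It is the largest matrix with these two properties, as one sees by summing the triangle inequality along a chain.

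Gabard and Millot \cite{GM} proved that, for every $m$ and every $\bs$, the $\Gamma$-limit of the nonlocal energies is the local energy with coefficients $\bbs$. Additive tensions $\sigma_{ij}=\alpha_i+\alpha_j$ with $\alpha_i>0$ had been treated in \cite{CN}, and three phases violating the triangle inequality were treated at about the same time in \cite{DVV}. More recently, compactness and integral representation for a wide class of kernels were obtained in \cite{AFL}. The limit is computed explicitly there when the tensions are Euclidean distances, a case in which no relaxation occurs.
\vskip5pt

Our goal is to give a short and self-contained proof of the theorem of Gabard and Millot. From now on, $\Omega$ is a bounded open set with Lipschitz boundary and $\bs\in\mathscr{S}_m$ is arbitrary. In the notation of \cite{GM}, $\mathscr{A}_m^s(\Omega)$ is the class of partitions of $\R^n$ with $\PP_{2s}^{\bs}(\mathfrak{E},\Omega)<\infty$, and
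$$\EE_{2s}^{\bs}(\mathfrak{E},\Omega):=\sum_{i<j}\sigma_{ij}\iint_{(E_i\cap\Omega)\times(E_j\cap\Omega)}\frac{\de x\de y}{|x-y|^{n+2s}}\leq \PP_{2s}^{\bs}(\mathfrak{E},\Omega)$$
is the interior part of the energy. Partitions converge in $L^1$ when the characteristic functions of their chambers do.

\begin{theorem}[{\cite[Theorem 1.2]{GM}}]\label{main}
The functionals $(1-2s)\PP_{2s}^{\bs}(\cdot,\Omega)$ have $\omega_{n-1}\PP_1^{\bbs}(\cdot,\Omega)$ as their $\Gamma(L^1(\Omega))$-limit when $s\to1/2^-$, and the lower bound already holds for the interior energy. That is, given $s_k\to1/2^-$ and a partition $\mathfrak{E}$ of $\Omega$,
\begin{itemize}
\item[(i)] whenever $\mathfrak{E}_k\in\mathscr{A}_m^{s_k}(\Omega)$ converges to $\mathfrak{E}$ in $L^1(\Omega)$,
$$\liminf_{k\to\infty}\,(1-2s_k)\EE_{2s_k}^{\bs}(\mathfrak{E}_k,\Omega)\geq\omega_{n-1}\PP_1^{\bbs}(\mathfrak{E},\Omega)\,;$$
\item[(ii)] some sequence $\mathfrak{E}_k\in\mathscr{A}_m^{s_k}(\Omega)$ converges to $\mathfrak{E}$ in $L^1(\Omega)$ and satisfies
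$$\lim_{k\to\infty}\,(1-2s_k)\PP_{2s_k}^{\bs}(\mathfrak{E}_k,\Omega)=\omega_{n-1}\PP_1^{\bbs}(\mathfrak{E},\Omega)\,.$$
\end{itemize}
\end{theorem}

We also give a short proof of the companion result on local minimizers, that is, partitions whose energy cannot be lowered by a modification in a compact subset of $\Omega$.

\begin{theorem}[{\cite[Theorem 1.3]{GM}}]\label{locmin}
Let $s_k\to1/2^-$, and let $\mathfrak{E}_k\in\mathscr{A}_m^{s_k}(\Omega)$ be local minimizers of $\PP_{2s_k}^{\bs}(\cdot,\Omega)$ converging to $\mathfrak{E}$ in $L^1_{\rm loc}(\Omega)$. Then $\mathfrak{E}$ is a partition of $\Omega$ which locally minimizes $\PP_1^{\bbs}(\cdot,\Omega)$. For each open set $A\Subset\Omega$, the sequence $(1-2s_k)\PP_{2s_k}^{\bs}(\mathfrak{E}_k,A)$ is bounded, and it tends to $\omega_{n-1}\PP_1^{\bbs}(\mathfrak{E},A)$ provided $\sum_i{\rm Per}(E_i,\partial A)=0$.
\end{theorem}

Let us compare the proofs. In \cite{GM}, the lower bound comes from a blow-up to a cell formula, two gluing constructions in the cell, and the minimality of the half-space, which rests on the max-flow min-cut theorem. We use none of these steps. Near the interface between the phases $i$ and $j$, we replace each phase by its $\bbs$-distance to $i$. This produces a {\sl scalar} function, does not increase the nonlocal energy, and leaves a jump of exactly $\overline\sigma_{ij}$ across that interface. Testing with distance functions is a classical device for local problems, which we take from \cite{Amb,Bal}.

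The upper bound in \cite{GM} uses the density of polyhedral partitions from \cite{Bal}, a computation of the limit near their faces and edges, and the insertion of flat layers. As noted there, the last step could be replaced by the relaxation theorem of \cite{AB}. We need neither polyhedra nor that theorem. The pointwise limit for all Caccioppoli partitions follows from the scalar case by linearity in $\bs$, through a polarization identity which also appears in \cite[Lemma 3.1]{DVV}. To wet the interfaces, we superpose the partition with a small translate of itself, and we put an intermediate phase wherever the two disagree. Averaging over the translation gives the energy of the result, with no regularity required of the interfaces. This construction, Lemma \ref{wetting}, is the one ingredient that we have not seen elsewhere.

The outside results that we use are textbook facts on $BV$ functions and the diagonal argument of $\Gamma$-convergence. Section \ref{secscalar} states the former and reproves the known scalar inequalities. Theorem~\ref{main} is proved in Section \ref{secgamma}, and Theorem \ref{locmin} in Section \ref{secmin}.
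\vskip10pt

\noindent{\bf Notation.} We set $M:=\{1,\ldots,m\}$ and identify a partition with the $M$-valued function $u=\sum_i i\chi_{E_i}$. We write $\sigma(i,j)$ for $\sigma_{ij}$ when convenient, and $\bs_{\rm min}$, $\bs_{\rm max}$ for the smallest and largest off-diagonal entries. The open ball of radius $r$ centered at the origin is $B_r$. With
$$K_s(z):=\frac{1-2s}{2|z|^{n+2s}}\quad\text{and}\quad\de\kappa_s:=K_s(x-y)\,\de x\de y\,,$$
the quantities $(1-2s)\EE_{2s}^{\bs}(u,A)$ and $(1-2s)\PP_{2s}^{\bs}(u,A)$ are the integrals of $\sigma(u(x),u(y))$ with respect to $\kappa_s$ over $A\times A$ and over $\R^{2n}\setminus(A^c\times A^c)$, respectively.

\section{Scalar functions and Caccioppoli partitions}\label{secscalar}

This section collects known material. Since $\int_{\mathbb{S}^{n-1}}|\theta_1|\,\de\Hn=2\omega_{n-1}$, polar coordinates give, for $\xi\in\R^n$ and $r>0$,
\begin{equation}\label{kernel}
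\int_{B_r}|\xi\cdot z|K_s(z)\,\de z=\omega_{n-1}r^{1-2s}|\xi|\quad\text{and}\quad\lim_{s\to1/2^-}\int_{\R^n}\min\{|z|^2,1\}K_s(z)\,\de z=0\,.
\end{equation}
The next lemma is a form of the results of \cite{BBM,Dav,Pon}. The mollification argument in (a) is that of \cite{Bre,Pon}, and goes back to a suggestion of E.~Stein.

\begin{lemma}\label{scalar}
Let $A\subset\R^n$ be a bounded open set.
\begin{itemize}
\item[(a)] If $s_k\to1/2^-$ and $f_k\to f$ in $L^1(A)$, then
$$\liminf_{k\to\infty}\iint_{A\times A}|f_k(x)-f_k(y)|\,\de\kappa_{s_k}\geq\omega_{n-1}|Df|(A)\,,$$
where $|Df|(A)=+\infty$ if $f\notin BV(A)$.
\item[(b)] If $f\in BV_{\rm loc}(\R^n)$ is bounded, then the integrals below are finite for all $s\in(0,1/2)$, and
$$\limsup_{s\to1/2^-}\iint_{A\times\R^n}|f(x)-f(y)|\,\de\kappa_s\leq\omega_{n-1}|Df|(\overline A)\,.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix an open set $A'\Subset A$ and $r>0$ with $A'+B_{2r}\subset A$. Let $\rho_r$ be a standard mollifier supported in $B_r$. The functions $g_k:=\rho_r*(\chi_Af_k)$ converge to $\rho_r*(\chi_Af)$ uniformly, together with their derivatives. By Jensen's inequality and then Taylor's formula,
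\begin{align*}
\iint_{A\times A}|f_k(x)-f_k(y)|\,\de\kappa_{s_k}&\geq\int_{A'}\int_{B_r}|g_k(x+z)-g_k(x)|K_{s_k}(z)\,\de z\de x\\
&\geq\int_{A'}\int_{B_r}\big(|\nabla g_k(x)\cdot z|-C|z|^2\big)K_{s_k}(z)\,\de z\de x\,,
\end{align*}
with $C$ independent of $k$. By \eqref{kernel}, the last line tends to $\omega_{n-1}\int_{A'}|\nabla\rho_r*(\chi_Af)|\,\de x$. Now let $r\to0$, use the lower semicontinuity of the total variation, and let $A'$ increase to $A$.

(b) Write $Df=\nu|Df|$ with $|\nu|=1$. For $|z|<r$, we have
$$\int_A|f(x+z)-f(x)|\,\de x\leq\int_{A+B_r}|\nu\cdot z|\,\de|Df|\,,$$
by the fundamental theorem of calculus applied to mollifications of $f$. Hence, by \eqref{kernel},
$$\iint_{A\times\R^n}|f(x)-f(y)|\,\de\kappa_s\leq\omega_{n-1}r^{1-2s}|Df|(A+B_r)+2\|f\|_\infty|A|\int_{B_r^c}K_s\,\de z<\infty\,.$$
Let $s\to1/2^-$, and then $r\to0$.
\end{proof}

Next, let $u$ be a partition of an open set $A$ whose chambers $E_i$ have locally finite perimeter in $A$. Its interfaces are the Borel sets $\Sigma_{ij}:=\partial^*E_i\cap\partial^*E_j\cap A$ for $i<j$, and $J_u$ denotes their union. The structure theorems \cite[Theorems 3.59, 3.61 and 4.17]{AFP} give the following.
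\begin{itemize}
\item[(P1)] Both $E_i$ and $E_j$ have density $1/2$ at every point of $\Sigma_{ij}$. In particular, the interfaces are pairwise disjoint. At $\Hn$-almost every point of $A\setminus J_u$, one chamber has density~$1$.
\item[(P2)] For every $\phi:M\to\R$ and every Borel set $B\subset A$,
$$|D(\phi\circ u)|(B)=\sum_{i<j}|\phi(i)-\phi(j)|\,\Hn(\Sigma_{ij}\cap B)\,.$$
\end{itemize}
For (P2), recall that $D\chi_{E_i}$ is the inner normal times the restriction of $\Hn$ to $\partial^*E_i$, and that the normals to $E_i$ and $E_j$ are opposite on $\Sigma_{ij}$.

We denote by $\mathscr{C}_m(\Omega)$ the class of partitions $u$ of $\R^n$ whose chambers have locally finite perimeter and which satisfy $\Hn(J_u\cap\partial\Omega)=0$.

\begin{lemma}\label{extension}
Every Caccioppoli partition $u$ of $\Omega$ extends to an element of $\mathscr{C}_m(\Omega)$.
\end{lemma}

\begin{proof}
Since $\Omega$ is Lipschitz, the function $u\in BV(\Omega)$ has an extension $f\in BV(\R^n)$ with $|Df|(\partial\Omega)=0$, see \cite[Proposition 3.21]{AFP}. By the co-area formula, for $1\leq i<m$ there is $t_i\in(i,i+1)$ such that $\{f>t_i\}$ has finite perimeter and ${\rm Per}(\{f>t_i\},\partial\Omega)=0$. These sets are nested, and $1+\sum_{i<m}\chi_{\{f>t_i\}}$ is the required extension.
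\end{proof}

\section{Gamma convergence inequalities}\label{secgamma}

We now prove Theorem \ref{main}, starting with the lower bound. The sequence $s_k\to1/2^-$ is fixed throughout the section.

\subsection{The $\Gamma$-$\liminf$ inequality}

\begin{proposition}\label{lower}
Let $A\subset\R^n$ be a bounded open set, and let $u_k,u$ be partitions of $A$ with $u_k\to u$ in $L^1(A)$. Then
$$\liminf_{k\to\infty}\,(1-2s_k)\EE_{2s_k}^{\bs}(u_k,A)\geq\omega_{n-1}\PP_1^{\bbs}(u,A)\,.$$
\end{proposition}

\begin{proof}
Suppose that $\phi:M\to\R$ satisfies $|\phi(a)-\phi(b)|\leq\sigma_{ab}$ for all $a,b\in M$. Lemma \ref{scalar}(a) applied to $\phi\circ u_k$ gives
\begin{equation}\label{test}
\liminf_{k\to\infty}\,(1-2s_k)\EE_{2s_k}^{\bs}(u_k,U)\geq\omega_{n-1}|D(\phi\circ u)|(U)\quad\text{for every open set $U\subset A$}\,.
\end{equation}
If some chamber $E_i$ of $u$ has infinite perimeter in $A$, we conclude by taking $\phi=\bs_{\rm min}\chi_{\{i\}}$ and $U=A$.

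Otherwise, choose compact sets $C_{ij}\subset\Sigma_{ij}$ for $i<j$. They are pairwise disjoint, so they have pairwise disjoint open neighborhoods $U_{ij}\subset A$. In $U_{ij}$ we use \eqref{test} with $\phi(a):=\overline\sigma_{ia}$, which is allowed since
$$|\overline\sigma_{ia}-\overline\sigma_{ib}|\leq\overline\sigma_{ab}\leq\sigma_{ab}\,.$$
As $|\phi(i)-\phi(j)|=\overline\sigma_{ij}$, we deduce from (P2) that
\begin{align*}
\liminf_{k\to\infty}\,(1-2s_k)\EE_{2s_k}^{\bs}(u_k,A)&\geq\sum_{i<j}\liminf_{k\to\infty}\,(1-2s_k)\EE_{2s_k}^{\bs}(u_k,U_{ij})\\
&\geq\omega_{n-1}\sum_{i<j}\overline\sigma_{ij}\Hn(C_{ij})\,.
\end{align*}
By inner regularity, the supremum of the last sum over all choices of the $C_{ij}$ is $\PP_1^{\bbs}(u,A)$.
\end{proof}

\subsection{The $\Gamma$-$\limsup$ inequality}

\subsubsection{The relaxed coefficients}

We shall pass from $\bs$ to $\bbs$ by inserting one layer at a time. For $\bt\in\mathscr{S}_m$, define $\bt'\in\mathscr{S}_m$ by
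$$\tau'_{ij}:=\min_{l\in M}\,(\tau_{il}+\tau_{lj})\,.$$
Set $\bs^{(0)}:=\bs$ and $\bs^{(p+1)}:=(\bs^{(p)})'$. By induction, $\sigma^{(p)}_{ij}$ is the minimum in \eqref{defbar} restricted to $N\leq2^p$. Removing a loop from a chain does not increase its cost, and therefore
\begin{equation}\label{iterate}
\bs^{(p)}=\bbs\quad\text{as soon as $2^p\geq m-1$}\,.
\end{equation}
The following lemma realizes the operation $\bt\mapsto\bt'$ on an arbitrary Caccioppoli partition.

\begin{lemma}\label{wetting}
Let $\bt\in\mathscr{S}_m$, and let $u$ be a Caccioppoli partition of $\Omega$. There are Caccioppoli partitions $v_r$ of $\Omega$ such that $v_r\to u$ in $L^1(\Omega)$ as $r\to0$, and
$$\limsup_{r\to0}\PP_1^{\bt}(v_r,\Omega)\leq\PP_1^{\bt'}(u,\Omega)\,.$$
\end{lemma}

\begin{proof}
By Lemma \ref{extension}, we may assume that $u\in\mathscr{C}_m(\Omega)$. Call a point {\sl regular} if some chamber $E_l$ has density $1$ there, and choose a Borel representative of $u$ which equals $l$ at every such point. Let $\Phi(i,j)=\Phi(j,i)$ be an index $l$ achieving the minimum in $\tau'_{ij}$. Necessarily $\Phi(i,i)=i$. For $h\in\R^n$, we set
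$$u^h(x):=\Phi\big(u(x),u(x+h)\big)\,.$$
The chambers of $u^h$ are finite unions of sets $E_i\cap(E_j-h)$, so they have locally finite perimeter. Since $u^h(x)=u(x)$ whenever $u(x+h)=u(x)$, we have $u^h\to u$ in $L^1(\Omega)$ as $h\to0$.
\vskip5pt

\noindent{\it Step 1. (The interfaces of $u^h$)} The set $J_u$ has locally finite $\Hn$-measure, and in particular it is Lebesgue negligible. By Fubini's theorem,
$$\int_{\R^n}\Hn\big(J_u\cap(J_u-h)\big)\,\de h=\int_{J_u}|J_u-x|\,\de\Hn(x)=0\,.$$
Thus $\Hn(J_u\cap(J_u-h))=0$ for almost every $h$. For such an $h$, by (P1), $\Hn$-almost every $x$ is in one of the following three cases, where we write
$$g_{ij}(l):=\tau\big(\Phi(i,l),\Phi(j,l)\big)\,.$$

\noindent{\it Case 1: $x$ and $x+h$ are regular.} Then a chamber of $u^h$ has density $1$ at $x$, and $x$ lies on no interface of $u^h$.
\vskip3pt

\noindent{\it Case 2: $x\in\Sigma_{ij}$ and $x+h$ is regular.} Let $l:=u(x+h)$. The sets $E_i\cap(E_l-h)$ and $E_j\cap(E_l-h)$ both have density $1/2$ at $x$, and $u^h$ takes on them the values $\Phi(i,l)$ and $\Phi(j,l)$. If $x$ lies on an interface of $u^h$, the tension of that interface is therefore $g_{ij}(u(x+h))$.
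\vskip3pt

\noindent{\it Case 3: $y:=x+h\in\Sigma_{ij}$ and $x$ is regular.} Since $\Phi$ is symmetric, the same argument gives the tension $g_{ij}(u(y-h))$.
\vskip3pt

Consequently, for every $r>0$ and almost every $h\in B_r$,
\begin{equation}\label{twosheets}
\PP_1^{\bt}(u^h,\Omega)\leq R_r(h):=\sum_{i<j}\int_{\Sigma_{ij}\cap(\Omega+B_r)}\big[g_{ij}(u(y+h))+g_{ij}(u(y-h))\big]\,\de\Hn(y)\,.
\end{equation}

\noindent{\it Step 2. (Averaging)} At a point $y\in\Sigma_{ij}$, both $E_i$ and $E_j$ have density $1/2$. Hence
\begin{align*}
\lim_{r\to0}\fint_{B_r}\big[g_{ij}(u(y+h))+g_{ij}(u(y-h))\big]\,\de h&=g_{ij}(i)+g_{ij}(j)\\
&=\tau\big(i,\Phi(i,j)\big)+\tau\big(\Phi(i,j),j\big)=\tau'_{ij}\,.
\end{align*}
By Fubini's theorem, dominated convergence, and $\Hn(J_u\cap\partial\Omega)=0$, it follows that
$$\lim_{r\to0}\fint_{B_r}R_r(h)\,\de h=\sum_{i<j}\tau'_{ij}\,\Hn(\Sigma_{ij}\cap\overline\Omega)=\PP_1^{\bt'}(u,\Omega)\,.$$
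It remains to pick $h_r\in B_r$ satisfying \eqref{twosheets} and $R_r(h_r)\leq\fint_{B_r}R_r\,\de h$, and to set $v_r:=u^{h_r}$.
\end{proof}

\subsubsection{The $\Gamma$-$\limsup$ functional}

We first compute the pointwise limit of the energies.

\begin{lemma}\label{pointwise}
Every $u\in\mathscr{C}_m(\Omega)$ belongs to $\mathscr{A}_m^s(\Omega)$ for all $s\in(0,1/2)$, and
\begin{equation}\label{ptlim}
\lim_{s\to1/2^-}(1-2s)\PP_{2s}^{\bs}(u,\Omega)=\omega_{n-1}\PP_1^{\bs}(u,\Omega)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $I\subset M$, consider the matrix $\boldsymbol{\delta}^I$ with entries $|\chi_I(a)-\chi_I(b)|$, and the function $f:=\chi_I\circ u$. By (P2), we have $|Df|(\overline\Omega)=|Df|(\Omega)=\PP_1^{\boldsymbol{\delta}^I}(u,\Omega)$. The two parts of Lemma \ref{scalar} then show that both integrals in
$$(1-2s)\PP_{2s}^{\boldsymbol{\delta}^I}(u,\Omega)=2\iint_{\Omega\times\R^n}|f(x)-f(y)|\,\de\kappa_s-\iint_{\Omega\times\Omega}|f(x)-f(y)|\,\de\kappa_s$$
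are finite and tend to $\omega_{n-1}|Df|(\Omega)$. So \eqref{ptlim} holds, with finite energies, for $\boldsymbol{\delta}^I$ in place of $\bs$. The energies are linear in the matrix, and the lemma follows from the identity
\[
\bs=\frac12\sum_{i<j}\sigma_{ij}\big(\boldsymbol{\delta}^{\{i\}}+\boldsymbol{\delta}^{\{j\}}-\boldsymbol{\delta}^{\{i,j\}}\big)\,.\qedhere
\]
\end{proof}

For a partition $u$ of $\Omega$, we now set
$$\PP^*(u):=\inf\Big\{\limsup_{k\to\infty}\,(1-2s_k)\PP_{2s_k}^{\bs}(u_k,\Omega):u_k\in\mathscr{A}_m^{s_k}(\Omega)\,,\;u_k\to u\text{ in }L^1(\Omega)\Big\}\,.$$
Admissible sequences always exist. Indeed, $u$ is a limit of partitions which are constant on the cubes of a grid, and these have finite energy by Lemma \ref{scalar}(b) since $\sigma_{ab}\leq\bs_{\rm max}|a-b|$. As for every $\Gamma$-$\limsup$, a diagonal argument shows that the infimum is attained and that $\PP^*$ is lower semicontinuous in $L^1(\Omega)$, see \cite[Chapter 1]{Bra}.

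\begin{proposition}\label{upper}
For every partition $u$ of $\Omega$, we have $\PP^*(u)\leq\omega_{n-1}\PP_1^{\bbs}(u,\Omega)$.
\end{proposition}

\begin{proof}
Only Caccioppoli partitions need to be considered. By Lemmas \ref{extension} and \ref{pointwise}, the statement
\begin{equation}\label{induct}
\PP^*(u)\leq\omega_{n-1}\PP_1^{\bt}(u,\Omega)\quad\text{for every Caccioppoli partition $u$ of $\Omega$}
\end{equation}
is true for $\bt=\bs$. If it is true for some $\bt\in\mathscr{S}_m$, then the partitions $v_r$ of Lemma \ref{wetting} give
$$\PP^*(u)\leq\liminf_{r\to0}\PP^*(v_r)\leq\omega_{n-1}\limsup_{r\to0}\PP_1^{\bt}(v_r,\Omega)\leq\omega_{n-1}\PP_1^{\bt'}(u,\Omega)\,,$$
so it is true for $\bt'$. By \eqref{iterate}, we reach \eqref{induct} with $\bt=\bbs$ after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Item (i) is Proposition \ref{lower} with $A=\Omega$. For (ii), take a sequence attaining $\PP^*(\mathfrak{E})$, and combine Proposition \ref{upper} with (i).
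\end{proof}

\section{Convergence of local minimizers}\label{secmin}

In this section, $u_k$ and $u$ stand for $\mathfrak{E}_k$ and $\mathfrak{E}$ of Theorem \ref{locmin}. The limit $u$ is a partition of $\Omega$, because a subsequence converges almost everywhere. To compare $u_k$ with another partition, we switch from one to the other across a level set of a cut-off function, and we average over the level. Choosing a cut by averaging is a standard idea, see \cite[Proposition 11]{ADPM} and \cite[Lemma~4.2]{GM} for nearby versions. Here the averaged energy can be written down exactly, so that no layer of small energy has to be found.

\begin{lemma}\label{glue}
Let $A\Subset U\Subset\Omega$ be open sets. There is a constant $C$ such that, for all partitions $v_k$ of $\R^n$ converging in $L^1(U)$ to some $v$,
$$\limsup_{k\to\infty}\,(1-2s_k)\PP_{2s_k}^{\bs}(u_k,A)\leq\limsup_{k\to\infty}\,(1-2s_k)\EE_{2s_k}^{\bs}(v_k,U)+C\big|\{u\neq v\}\cap(U\setminus A)\big|\,.$$
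\end{lemma}

\begin{proof}
Choose $r>0$ and $\varphi\in C_c^\infty(U;[0,1])$ with $\varphi=1$ on $A+B_r$. We set
$$\theta(x,y):=\min\{\varphi(x),\varphi(y)\}\,,\qquad D_k:=U\cap\{u_k\neq v_k\}\,,$$
and we abbreviate $\sigma(w(x),w(y))$ to $\sigma[w]$. For $t\in(0,1)$, let $w_t$ be the partition equal to $v_k$ on $\{\varphi>t\}$ and to $u_k$ elsewhere. At a pair $(x,y)$ with $\varphi(y)\leq\varphi(x)$, we have
\begin{align*}
\int_0^1\sigma[w_t]\,\de t&=\varphi(y)\,\sigma[v_k]+\big(\varphi(x)-\varphi(y)\big)\,\sigma(v_k(x),u_k(y))+\big(1-\varphi(x)\big)\,\sigma[u_k]\\
&\leq\theta\,\sigma[v_k]+(1-\theta)\,\sigma[u_k]+\bs_{\rm max}\,\chi_{D_k}(x)\,|\varphi(x)-\varphi(y)|\,.
\end{align*}
For the other pairs, exchange $x$ and $y$. We integrate this inequality with respect to $\kappa_{s_k}$ over $\R^{2n}\setminus(\Omega^c\times\Omega^c)$. By minimality, $\PP_{2s_k}^{\bs}(u_k,\Omega)\leq\PP_{2s_k}^{\bs}(w_t,\Omega)$ for every $t$. Subtracting the finite integral of $(1-\theta)\,\sigma[u_k]$, we obtain
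\begin{equation}\label{comparison}
\iint\theta\,\sigma[u_k]\,\de\kappa_{s_k}\leq\iint\theta\,\sigma[v_k]\,\de\kappa_{s_k}+2\bs_{\rm max}\iint_{D_k\times\R^n}|\varphi(x)-\varphi(y)|\,\de\kappa_{s_k}\,.
\end{equation}
We have $\theta=1$ when $|x-y|<r$ and one of the two points lies in $A$. By \eqref{kernel}, the left-hand side of \eqref{comparison} is thus at least $(1-2s_k)\PP_{2s_k}^{\bs}(u_k,A)-o(1)$. Since $\theta\leq\chi_{U\times U}$, the first term on the right is at most $(1-2s_k)\EE_{2s_k}^{\bs}(v_k,U)$. Finally,
$$|\varphi(x+z)-\varphi(x)|\leq|\nabla\varphi(x)\cdot z|\,\chi_{B_1}(z)+C_\varphi\min\{|z|^2,1\}\,,$$
so by \eqref{kernel} the last integral in \eqref{comparison} is at most $\omega_{n-1}\int_{D_k}|\nabla\varphi|\,\de x+o(1)$. The conclusion follows because $\nabla\varphi=0$ in $A$ and $\chi_{D_k}\to\chi_{\{u\neq v\}}$ in $L^1(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locmin}]
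{\it Step 1.} Lemma \ref{glue} with $v_k\equiv1$ shows that $(1-2s_k)\PP_{2s_k}^{\bs}(u_k,A)$ is bounded for every open set $A\Subset\Omega$. By Proposition \ref{lower}, the chambers of $u$ have locally finite perimeter in $\Omega$.
\vskip5pt

\noindent{\it Step 2.} Let $A\Subset\Omega$ be open with $\sum_i{\rm Per}(E_i,\partial A)=0$. Let $v$ be a partition of $\Omega$ whose chambers have locally finite perimeter, and such that $\{u\neq v\}\Subset A$. Given a Lipschitz open set $U$ with $A\Subset U\Subset\Omega$, Theorem \ref{main}(ii) provides a recovery sequence $v_k$ for $v$ in $U$. Proposition \ref{lower} and Lemma \ref{glue} yield
\begin{align*}
\omega_{n-1}\PP_1^{\bbs}(u,A)&\leq\liminf_{k\to\infty}\,(1-2s_k)\PP_{2s_k}^{\bs}(u_k,A)\\
&\leq\limsup_{k\to\infty}\,(1-2s_k)\PP_{2s_k}^{\bs}(u_k,A)\leq\omega_{n-1}\PP_1^{\bbs}(v,U)\,.
\end{align*}
Since $v=u$ near $\partial A$, the last term tends to $\omega_{n-1}\PP_1^{\bbs}(v,A)$ as $U$ shrinks to $\overline A$. The choice $v=u$ gives the convergence of the energies, and in general we get $\PP_1^{\bbs}(u,A)\leq\PP_1^{\bbs}(v,A)$.

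Every competitor $v$ of finite energy with $\{u\neq v\}\Subset\Omega$ is covered by this argument: the open $t$-neighborhood of $\{u\neq v\}$ is an admissible set $A$ for all small $t>0$ outside a countable set. As $u$ and $v$ have the same interfaces in $\Omega\setminus A$, the partition $u$ is a local minimizer of $\PP_1^{\bbs}(\cdot,\Omega)$.
\end{proof}

\end{document}
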